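\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,tikz-cd,hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\GG}{\mathbb G}
\newcommand{\OO}{\mathbb O}
\newcommand{\UU}{\mathbb U}
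\newcommand{\bSigma}{\mathbf\Sigma}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\UCom}{\mathrm{UCom}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\NAlg}{\mathrm{NAlg}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\Ggl}{G\text{\textup{-gl}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fgt}{\mathrm{fgt}}
\newcommand{\flatsp}{\Sp^\Sigma_{\mathrm{flat}}}
\newcommand{\Un}{{\textstyle\int}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator*{\colim}{colim}

\title{Normed ring spectra and symmetric sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lenz, Linskens, and P\"utzst\"uck proved that strictly commutative algebras in $G$-symmetric spectra model normed algebras in genuine $G$-spectra, naturally in the finite group $G$, and that the same holds $G$-globally. We give one short proof of both theorems.

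We show directly that the strict symmetric algebra on a positively flat spectrum has the universal property of a free normed algebra, by writing it as a sifted colimit indexed by finite symmetric sequences. The argument needs no parametrized colimits, no theory of distributivity, and no globalization.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The multiplication of an equivariant cohomology theory is often richer than an $E_\infty$ structure. In bordism and $K$-theory, for instance, a class that is equivariant for a subgroup $H\subset G$ can be multiplied with all of its conjugates to give a $G$-equivariant class. These \emph{norms} are central to the work of Hill, Hopkins, and Ravenel \cite{HHR}, and there are two established ways to make them coherent. One is suited to geometric examples, the other to constructions from higher category theory.

\subsection*{Normed algebras and the pointset model}
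The first way is to use strictly commutative algebras in $G$-symmetric spectra. Inverting the $G$-stable equivalences between them gives the category\footnote{`Category' means $(\infty,1)$-category, and ordinary categories are called $1$-categories.} $\UCom_G$ of \emph{ultra-commutative $G$-ring spectra}.

The second way is due to Bachmann and Hoyois \cite{BH}. Restrictions, smash products, and norms assemble the categories $\Sp_H$ for $H\subset G$ into a functor $\ul\Sp^\otimes$ on spans of finite $G$-sets. A \emph{normed $G$-ring spectrum} is a section of its unstraightening that is cocartesian over the backwards maps. Every strict algebra gives such a section, and this defines the comparison functor $\Phi$ of P\"utzst\"uck \cite{Put}. Our purpose is to give a short proof of the following theorem of Lenz, Linskens, and P\"utzst\"uck \cite[Theorem~A]{LLP}.

\begin{introthm}[See Theorems~\ref{thm:comparison} and~\ref{thm:natural}]\label{thm:A}
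For every finite group $G$, the functor
\[
\Phi\colon\UCom_G\longrightarrow\CAlg_G(\ul\Sp^\otimes)
\]
is an equivalence. It commutes with the forgetful functors to $\Sp_G$, and it is natural in arbitrary homomorphisms of finite groups.
\end{introthm}

\subsection*{The global comparison}
The target of $\Phi$ is visibly functorial only in injective homomorphisms. As in \cite{LLP}, its full functoriality comes from an embedding into normed algebras in the $G$-global spectra of \cite{Len}, which generalize the global spectra of \cite{Sch}. The existence of this embedding is part of what we prove. Our argument applies to $G$-global spectra without change, and so also gives \cite[Theorem~B]{LLP}.

\begin{introthm}[See Theorem~\ref{thm:comparison}]\label{thm:B}
For every finite group $G$, the functor
\[
\Phi_\gl\colon\UCom_{\Ggl}\longrightarrow\CAlg_{\Ggl}(\ul\Sp_\gl^\otimes)
\]
is an equivalence. It commutes with the forgetful functors to $\Sp_{\Ggl}$, and it is natural in arbitrary homomorphisms of finite groups.
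\end{introthm}

\subsection*{Earlier work}
The only earlier proof that we know is the one in \cite{LLP}. It develops parametrized colimits and Kan extensions over span categories to obtain a formula for free algebras in distributive normed categories. It then shows that global spectra are distributive and deduces Theorem~\ref{thm:B}. Theorem~\ref{thm:A} is derived from this through a study of normed algebras in globalizations. We need none of these steps, and for a fixed group we need no global homotopy theory. We do not reprove the results of \cite{LLP} on globalization and Tambara functors.

From \cite{LLP} we keep the reduction to free algebras by monadicity and the choice of pointset inputs, in particular the use of the free $\Sigma_k$-action on smash powers. Such a reduction is the usual route to rectification, see \cite[\S4.5.4]{HA}; Marc \cite{Marc} proves a related comparison for $N_\infty$-algebras in $G$-spaces. Formulas for free normed algebras appear in \cite{NS,Bac}, and distributivity is studied in \cite{HJS}. Our Proposition~\ref{prop:limit} is a variant of the description of algebras for Day convolution as space-valued functors, which Chu and Haugseng \cite{CH} used to compute free algebras; see \cite{CHLL} for the normed setting. Lemma~\ref{lem:resolution} is a combinatorial form of the comparison of $\Sym^kX$ with $(E_G\Sigma_k)_+\wedge_{\Sigma_k}X^{\wedge k}$ in \cite[Appendix~B]{HHR} and \cite[\S6]{Hau}. Our contribution is the way these ideas are combined in Section~\ref{sec:free}.

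\subsection*{Strategy and outline}
By monadicity, it is enough to show that $\Phi(\Sym X)$ is the free normed algebra on $X$ whenever $X$ is positively flat. We check this universal property directly. A symmetric sequence of sets $M$ determines a spectrum
\[
x(M)=\bigvee_{k\ge0}M(k)_+\wedge_{\Sigma_k}X^{\wedge k},
\]
and the functor $x$ is strong symmetric monoidal on the pointset level. There are three steps.
\begin{enumerate}
\item $\Sym X$ is the homotopy colimit of the $x(d)$, where $d$ runs through finite symmetric sequences with $G$-action (required to be $\Sigma$-free in the equivariant case). This colimit is sifted, so all norms preserve it.
\item Consequently, for a normed algebra $R$, the space $\Map(\Phi(\Sym X),R)$ is a limit of spaces over an explicit category $\cT$.
\item Every $d$ is induced from a representable sequence. The representables form a reflective subcategory of $\cT$ with an initial object, and the limit reduces to the value at that object. This value is the space of maps from $X$ to the underlying spectrum of $R$.
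\end{enumerate}

Section~\ref{sec:setup} contains the definitions and the facts about symmetric spectra that we cite. Step (2) is formal and is treated in Section~\ref{sec:limit}. Steps (1) and (3) are carried out in Section~\ref{sec:free}, and Section~\ref{sec:comparison} deduces the theorems.

\section{Normed algebras and the comparison functor}\label{sec:setup}

\subsection{Normed categories}
We write $\GG$ for the $(2,1)$-category of finite groupoids and $\OO\subset\GG$ for the subcategory of faithful functors. Groups are viewed as groupoids with one object. Fibers and lifts are meant in the homotopical sense, so the fibers $D_b$ of a faithful functor $D\to B$ are finite sets.

\begin{convention}
We fix $G\in\GG$ and treat two cases at once. In the \emph{equivariant case}, $\cF\coloneqq\OO_{/G}$; for a group $G$, this is the category of finite $G$-sets. In the \emph{global case}, $\cF\coloneqq\GG_{/G}$. In both cases $\cF$ is a full subcategory of $\GG_{/G}$ with terminal object $G$. We let $S$ be the category with the same objects as $\cF$ whose morphisms $A\to B$ are the spans
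\begin{equation}\label{eq:span}
\phi=\big(A\xleftarrow{\;g\;}D\xrightarrow{\;n\;}B\big)
\end{equation}
in $\cF$ with $n$ faithful. Such a span is \emph{backwards} if $n$ is an equivalence.
\end{convention}

For a functor $\cC\colon S\to\Cat$, we write $\phi_\otimes=n_\otimes g^*$ for $\cC(\phi)$ and $\Un\cC\to S$ for the cocartesian unstraightening.

\begin{definition}
A \emph{normed algebra} in $\cC$ is a section $R$ of $\Un\cC\to S$ that sends backwards maps to cocartesian edges. These form a full subcategory $\NAlg(\cC)$ of the category of sections. The \emph{forgetful functor} $\UU\colon\NAlg(\cC)\to\cC(G)$ is evaluation at $G$.
\end{definition}

\begin{construction}\label{con:borel}
A symmetric monoidal $1$-category $\cV$ gives a functor $\cV^\flat\colon S\to\Cat$ with
\[
\cV^\flat(A)=\Fun(A,\cV),\qquad(\phi_\otimes Y)(b)=\bigotimes_{i\in D_b}Y(g(i))
\]
for $\phi$ as in \eqref{eq:span}; see \cite[\S A.3]{HHR} and \cite[\S3]{Put}.

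Let $\cW$ be another symmetric monoidal $1$-category, and let $F\colon\cV\to\Fun(G,\cW)$ be lax symmetric monoidal. For $u\colon A\to G$ in $\cF$ and $Y\colon A\to\cV$, put $F_A(Y)(a)=F(Y(a))(u(a))$. The functors $F_A$ commute with restrictions. The lax structure gives maps $\phi_\otimes F_A(Y)\to F_B(\phi_\otimes Y)$, which respect composition of spans by the coherence axioms for $F$. We thus obtain a functor $\Un\cV^\flat\to\Un\cW^\flat$ over $S$. It preserves cocartesian edges over backwards maps, and all cocartesian edges if $F$ is strong. In the same way, a monoidal transformation induces a natural transformation over $S$.

For $\cV=*$, this turns a commutative algebra $R$ in $\Fun(G,\cW)$ into a normed algebra $R^\flat$ in $\cW^\flat$, with $R^\flat(A)=R|_A$.
\end{construction}

\subsection{Recollections on symmetric spectra}
Let $\Sp^\Sigma$ be the $1$-category of symmetric spectra of simplicial sets. A symmetric spectrum $Y$ is \emph{flat} if its latching maps $L_mY\to Y_m$ are injective, and \emph{positively flat} if in addition $Y_0=*$. We apply these terms to diagrams objectwise. The flat spectra form a symmetric monoidal subcategory $\flatsp$. It is closed under wedges, orbits of group actions, filtered colimits, and diagonals of simplicial objects, because each of these constructions commutes with $L_m$ and preserves injections.

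Let $A\in\cF$. A map $y$ in $\Fun(A,\Sp^\Sigma)$ is a \emph{weak equivalence} if $j^*y$ is an $H$-stable equivalence (for a complete universe, in the sense of \cite{Hau}) for every map $j\colon H\to A$ in $\cF$ from a finite group. In our two cases these are the equivariant stable equivalences and the $A$-global weak equivalences of \cite[Definition~3.1.28]{Len}. A \emph{test functor} is a functor of the form
\[
\Fun(A,\Sp^\Sigma)\to\mathrm{SSet}_*,\qquad Y\mapsto(j^*Y)(V)^H,
\]
with $j$ as above and $V$ a finite $H$-set. A map sent to a weak homotopy equivalence by all test functors is a weak equivalence, since each $j^*y$ is then an $H$-level equivalence.

\begin{recollection}\label{rec}
We use the following facts. They are stated in the references for groups, and extend to groupoids componentwise.
\begin{enumerate}
\item[(a)] The weak equivalences in $\Fun(A,\Sp^\Sigma)$ belong to a combinatorial simplicial model structure whose cofibrant objects are the flat ones. See \cite[\S4]{Hau} and \cite[Theorem~3.1.40]{Len}.

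\item[(b)] Restrictions along maps in $\cF$, smash products, and norms preserve weak equivalences between flat objects. See \cite[\S\S5.2 and~6]{Hau}, \cite[Lemma~3.1.50 and Proposition~3.1.62]{Len}, and \cite[Corollary~5.19]{LS}.

\item[(c)] The weak equivalences in $\Fun(G,\Sp^\Sigma)$ also belong to a combinatorial simplicial model structure which transfers to commutative algebras and whose cofibrant objects are positively flat. The cofibrant algebras are flat as spectra. We take the positive projective model structure in the equivariant case and the positive flat one in the global case. See \cite[Theorem~6.15]{Hau}, \cite[Proposition~5.7]{LS}, and \cite[Corollary~4.3]{Shi}.

\item[(d)] If $X$ is positively flat, then $\Sigma_k$ acts freely away from the basepoint on every level of $X^{\wedge k}$. See \cite[Proposition~7.7*]{Har}.

\item[(e)] Let $f\colon C\to A$ be a map in $\cF$ and let $Y\in\Fun(C,\Sp^\Sigma)$ be flat. Suppose that for each $c\in C$ the kernel of $\Aut(c)\to\Aut(f(c))$ acts freely away from the basepoint on every level of $Y(c)$. Then, after inverting weak equivalences, the unit $Y\to f^*f_!Y$ of the strict left Kan extension still exhibits $f_!Y$ as the value at $Y$ of a left adjoint to $f^*$.

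In the equivariant case, this holds because induction is left Quillen for the model structures in (a) \cite[\S5.2]{Hau}. In the global case, $f_!$ is left Quillen for the projective model structures, projectively cofibrant objects satisfy the freeness condition, and $f_!$ preserves weak equivalences between objects satisfying it \cite[Lemma~3.1.49, Remark~3.1.22, and Proposition~3.1.54]{Len}.
\end{enumerate}
\end{recollection}

\subsection{The comparison functor}
Put $\cM\coloneqq(\flatsp)^\flat$. By (b), we can invert the weak equivalences in each $\cM(A)$ to obtain a functor $\cC\colon S\to\Cat$ and a natural transformation $\cM\to\cC$. The category $\NAlg(\cC)$ is by definition $\CAlg_G(\ul\Sp^\otimes)$ in the equivariant case\footnote{In \cite{LLP}, $\ul\Sp^\otimes$ is defined using projectively cofibrant spectra. Their inclusion into flat spectra is natural on $S$ and induces equivalences on localizations, so the two definitions agree.} and $\CAlg_{\Ggl}(\ul\Sp_\gl^\otimes)$ in the global case.

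Let $\UCom$ be the localization of the $1$-category of commutative algebras in $\Fun(G,\Sp^\Sigma)$ at the weak equivalences; this is $\UCom_G$ or $\UCom_{\Ggl}$. By (c), we get the same category if we use only those algebras that are flat as spectra.

\begin{construction}[cf.\ \cite{Put}]\label{con:phi}
Send a flat commutative algebra $R$ to the section
\[
S\xrightarrow{\;R^\flat\;}\Un\cM\longrightarrow\Un\cC.
\]
This inverts weak equivalences, so it induces a functor $\Phi\colon\UCom\to\NAlg(\cC)$ over $\cC(G)$.

A map $G'\to G$ acts on $\NAlg(\cC)$ by restricting sections along the induced functor of span categories, and this sends $R^\flat$ to $(R|_{G'})^\flat$. Hence $\Phi$ is natural in $G\in\GG^\op$ in the global case, and in $G\in\OO^\op$ in the equivariant case.
\end{construction}

\subsection{Sifted colimits}
We will recognize colimits in $\cC(A)$ as follows.

\begin{lemma}\label{lem:test}
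A cocone in $\cM(A)$ that is sent to a homotopy colimit cocone by every test functor becomes a colimit cocone in $\cC(A)$.
\end{lemma}
\begin{proof}
By (a), the Bousfield--Kan construction on a diagram of flat objects computes its colimit in $\cC(A)$. This construction is the diagonal of a simplicial object made of wedges, so it commutes with all test functors. Its map to the vertex of the cocone is therefore a weak equivalence.
\end{proof}

The next lemma is standard; we follow \cite[Proposition~5.5.7]{CHLL} and \cite[\S5]{LLP}.

\begin{lemma}\label{lem:sifted}
Each $\phi_\otimes\colon\cC(A)\to\cC(B)$ preserves sifted colimits. The categories $\UCom$ and $\NAlg(\cC)$ have geometric realizations, and their forgetful functors to $\cC(G)$ preserve these and are conservative.
\end{lemma}
\begin{proof}
Every diagram in $\cC(A)$ indexed by a $1$-category lifts to a strict diagram of flat objects \cite[Proposition~1.3.4.25]{HA}. Test functors commute with filtered colimits and with diagonals, and in simplicial sets these compute homotopy colimits. So, as in Lemma~\ref{lem:test}, strict filtered colimits and diagonals compute filtered colimits and geometric realizations in $\cC(A)$. The pointset functor $\phi_\otimes$ commutes with both constructions. Hence $\phi_\otimes\colon\cC(A)\to\cC(B)$ preserves filtered colimits and geometric realizations,\footnote{For weakly contractible $I$, any equivalence $F\colim_I\simeq\colim_IF$ that is natural in the diagram forces $F$ to preserve $I$-colimits: apply it to the map from a diagram to the constant diagram on its colimit.} and therefore all sifted colimits \cite[Corollary~5.5.8.17]{HTT}.

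It follows that sifted colimits in $\NAlg(\cC)$ exist and are computed pointwise \cite[Proposition~5.4.7.11 and Remark~5.4.7.13]{HTT}. Moreover, $\UU$ is conservative because $R(A)\simeq R(G)|_A$ for every normed algebra $R$.

By (c), geometric realizations in $\UCom$ are computed by strict realizations of Reedy cofibrant simplicial algebras, which are degreewise flat. Since the diagonal is strong symmetric monoidal, such a realization is the diagonal of the underlying simplicial spectrum. So it also computes the colimit in $\cC(G)$. Finally, $\UCom\to\cC(G)$ is conservative because weak equivalences of algebras are defined on underlying spectra.
\end{proof}

\section{Maps out of fiberwise colimits}\label{sec:limit}

In this section $S$ may be any small category, and $x\colon\cD\to\cC$ any natural transformation of functors $S\to\Cat$ with each $\cD(A)$ small. We write $q\colon\Un\cD\to S$ and $p\colon\Un\cC\to S$ for the unstraightenings, and again $x$ for the induced functor between them. Let
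\[
\cT\coloneqq\Un\cD^\op
\]
be the cocartesian unstraightening of $A\mapsto\cD(A)^\op$. Its objects are pairs $(A,d)$ with $d\in\cD(A)$. A morphism $(A,d)\to(B,d')$ consists of a map $\phi\colon A\to B$ in $S$ and a map $\delta\colon d'\to\phi_\otimes d$ in $\cD(B)$.

\begin{proposition}\label{prop:limit}
Let $P$ and $R$ be sections of $p$, and let $\eta\colon x\Rightarrow Pq$ be a transformation over $S$. Assume that for every $A$ the cocone $(\eta_d\colon x(d)\to P(A))_{d\in\cD(A)}$ is a colimit in $\cC(A)$, and that every $\phi_\otimes$ preserves this colimit. Then there are a functor $Z\colon\cT\to\Spc$ and an equivalence $\Map(P,R)\simeq\lim_\cT Z$ with the following properties.
\begin{enumerate}
\item $Z(A,d)=\Map_{\cC(A)}(x(d),R(A))$, and $Z(\phi,\delta)$ sends $v$ to the composite
\[
x(d')\xrightarrow{x(\delta)}x(\phi_\otimes d)\simeq\phi_\otimes x(d)\xrightarrow{\phi_\otimes v}\phi_\otimes R(A)\longrightarrow R(B).
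\]
\item The projection $\Map(P,R)\to Z(A,d)$ sends $t$ to $t_A\circ\eta_d$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $q$ is a cocartesian fibration, the inclusion $\cD(A)\to\Un\cD\times_SS_{/A}$ has a left adjoint and so is cofinal. The assumption says that the cocone on $\cD(A)$ is a $p$-colimit \cite[Proposition~4.3.1.10]{HTT}. Thus $\eta$ exhibits $P$ as the $p$-left Kan extension of $x$ along $q$. By its universal property \cite[\S4.3.2]{HTT}, $\eta$ induces an equivalence
\[
\Map(P,R)\simeq\Map(x,Rq),
\]
where the right hand side is the space of transformations over $S$.

Let $\cQ$ be the category of pairs $(A,Y\to R(A))$ with the arrow in $\cC(A)$. Formally, $\cQ$ is the pullback of
\[
(\mathrm{target},p)\colon\Fun([1],\Un\cC)\longrightarrow\Un\cC\times_S\Fun([1],S)
\]
along $(R,\mathrm{const})$. Then $\Map(x,Rq)$ is the space of lifts of $x$ along the source functor $s\colon\cQ\to\Un\cC$.

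Maps over $\phi$ from $(A,Y\to R(A))$ to $(B,Y'\to R(B))$ are the same as maps $\phi_\otimes Y\to Y'$ in $\cC(B)_{/R(B)}$, where $\phi_\otimes Y$ maps to $R(B)$ through $\phi_\otimes R(A)$. Hence $\cQ\to S$ is a cocartesian fibration, and an edge of $\cQ$ is cocartesian if and only if its image under $s$ is. So $s$ straightens to a transformation $\cC_{/R}\to\cC$, given at $A$ by the right fibration $\cC(A)_{/R(A)}\to\cC(A)$. Every lift of $x$ preserves cocartesian edges, so $\Map(x,Rq)$ is also the space of lifts of $\cD\to\cC$ to $\cC_{/R}$ in $\Fun(S,\Cat)$.

Now take opposites pointwise and unstraighten again. The resulting functor $s'\colon\Un(\cC_{/R})^\op\to\Un\cC^\op$ preserves cocartesian edges and is a left fibration on each fiber. It is therefore a left fibration \cite[Propositions~2.4.2.8 and~2.4.2.11]{HTT}, and in particular it reflects cocartesian edges over $S$. Thus $\Map(x,Rq)$ is the space of all lifts of $\cT\to\Un\cC^\op$ along $s'$, that is, the space of sections of the pullback of $s'$ to $\cT$. Let $Z$ be the straightening of this left fibration. Its space of sections is $\lim Z$, and (1) and (2) hold by construction.
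\end{proof}

\section{Free normed algebras}\label{sec:free}

We return to the notation of Section~\ref{sec:setup}. Fix a positively flat $X\in\Fun(G,\Sp^\Sigma)$. The strict symmetric algebra $\Sym X=\bigvee_kX^{\wedge k}/\Sigma_k$ is flat, and this section is devoted to the following result.

\begin{theorem}\label{thm:free}
For every $R\in\NAlg(\cC)$, restriction along the inclusion $X\to\Sym X$ is an equivalence
\[
\Map_{\NAlg(\cC)}(\Phi(\Sym X),R)\xrightarrow{\;\sim\;}\Map_{\cC(G)}(X,\UU R).
\]
\end{theorem}

We will apply Proposition~\ref{prop:limit}, and begin by describing the indexing categories.

\subsection{Symmetric sequences}
Let $\bSigma$ be the groupoid of finite sets. A \emph{symmetric sequence} is a functor $M\colon\bSigma\to\mathrm{Set}$. We write $\el(M)$ for the groupoid of pairs $(T,m)$ with $m\in M(T)$, and $[T]$ for the representable sequence with $\Hom([T],M)=M(T)$. The Day convolution of a finite family is
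\[
\Big(\bigotimes_{i\in I}M_i\Big)(T)=\coprod_{T=\coprod_iT_i}\;\prod_{i\in I}M_i(T_i).
\]
Equivalently, disjoint union gives an equivalence of groupoids over $\bSigma$
\begin{equation}\label{eq:el}
\prod_{i\in I}\el(M_i)\simeq\el\Big(\bigotimes_{i\in I}M_i\Big).
\end{equation}
In particular, $\bigotimes_i[T_i]\cong[\coprod_iT_i]$.

\begin{definition}
Let $\cK$ be the $1$-category of symmetric sequences $M$ such that $\el(M)$ is equivalent to a finite set (in the equivariant case) or to a finite groupoid (in the global case). It contains the representables and is closed under Day convolution and finite coproducts. We put $\cD\coloneqq\cK^\flat\colon S\to\Cat$ and $\cT\coloneqq\Un\cD^\op$.
\end{definition}

A functor $\sigma\colon B\to\bSigma$ gives an object $[\sigma]\in\cD(B)$. Let $\cT_0\subset\cT$ be the full subcategory on the pairs $(B,[\sigma])$.

\begin{construction}\label{con:reflection}
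For $d\in\cD(A)$, let $C$ be the groupoid of triples $(a,T,m)$ with $m\in d(a)(T)$, and let $f\colon C\to A$ and $\tau\colon C\to\bSigma$ be the projections. The fiber of $f$ over $a$ is $\el(d(a))$, so $f$ is a map in $\cF$. The elements $m$ define a map $\epsilon\colon[\tau]\to f^*d$. Since $M=\colim_{(T,m)\in\el(M)}[T]$ for every symmetric sequence $M$, the map $\epsilon$ exhibits $d$ as the left Kan extension $f_![\tau]$. The backwards map $f$ and the map $\epsilon$ together form a morphism
\[
r_d\colon(A,d)\longrightarrow(C,[\tau])
\]
in $\cT$.
\end{construction}

\begin{lemma}\label{lem:reflection}
The morphism $r_d$ is initial among morphisms from $(A,d)$ to objects of $\cT_0$. Moreover, $(G,[*])$ is an initial object of $\cT_0$, where $*$ is the constant functor at a one-point set.
\end{lemma}
\begin{proof}
We have to show that
\[
r_d^*\colon\Map_\cT\big((C,[\tau]),(B,[\sigma])\big)\longrightarrow\Map_\cT\big((A,d),(B,[\sigma])\big)
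\]
is an equivalence. Both sides lie over $\Map_S(A,B)$, and we compare the fibers over a span $\phi$ as in \eqref{eq:span}.

Precomposing a span with the backwards map $f$ composes its left leg with $f$. So the fiber of the source is the groupoid of pairs $(\tilde g,\beta)$, where $\tilde g\colon D\to C$ is a lift of $g$ and $\beta\colon[\sigma]\to n_\otimes\tilde g^*[\tau]$ is a map. The fiber of the target is the set $\Hom([\sigma],n_\otimes g^*d)$, and $r_d^*$ sends $(\tilde g,\beta)$ to $n_\otimes\tilde g^*(\epsilon)\circ\beta$.

A lift of $g$ is a family of lifts over the sets $D_b$, natural in $b\in B$. Our map is therefore the limit over $b\in B$ of the maps
\[
\Big\{(T_i,m_i)_i\in\prod_{i\in D_b}\el\big(d(g(i))\big),\ \ \sigma(b)\cong\coprod_{i\in D_b}T_i\Big\}\longrightarrow\Big(\bigotimes_{i\in D_b}d(g(i))\Big)(\sigma(b)).
\]
Each of these is the fiber of \eqref{eq:el} over $\sigma(b)$, and so is an equivalence.

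As $G$ is terminal in $\cF$, a morphism $(G,[*])\to(B,[\sigma])$ is a faithful functor $D\to B$ together with a natural bijection $\sigma(b)\cong D_b$. Faithful functors to $B$ are classified by functors $B\to\bSigma$, so the space of such morphisms is contractible.
\end{proof}

\subsection{Resolving the symmetric algebra}
We now bring in $X$, through the usual evaluation of a symmetric sequence on an object \cite{Joy}.

\begin{construction}
For a symmetric sequence $M$, put
\[
x(M)\coloneqq\colim_{(T,m)\in\el(M)}X^{\wedge T}=\bigvee_{k\ge0}M(k)_+\wedge_{\Sigma_k}X^{\wedge k}\in\Fun(G,\flatsp).
\]
The functor $x$ preserves colimits and sends $[T]$ to $X^{\wedge T}$. It is strong symmetric monoidal by \eqref{eq:el}. The projections $X^{\wedge T}\to\Sym X$ define a monoidal transformation $\eta$ from $x$ to the constant lax symmetric monoidal functor at the algebra $\Sym X$.

Restrict $x$ to $\cK$, apply Construction~\ref{con:borel}, and compose with $\cM\to\cC$. This gives a natural transformation $x\colon\cD\to\cC$ and a transformation $\eta\colon x\Rightarrow Pq$ over $S$, where $P\coloneqq\Phi(\Sym X)$.
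\end{construction}

\begin{lemma}\label{lem:resolution}
For every $A\in\cF$, the cocone $(\eta_d\colon x(d)\to P(A))_{d\in\cD(A)}$ is a colimit in $\cC(A)$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:test}. Fix a test functor, given by $j\colon H\to A$ and an $H$-set $V$. Since diagonals of bisimplicial sets preserve degreewise weak equivalences, we may also fix a simplicial degree. Let $Q_k$ be the pointed $(H\times\Sigma_k)$-set of simplices of that degree in $(X|_H)^{\wedge k}(V)$. Before taking $H$-fixed points, $\eta_d$ is the projection
\[
\bigvee_{k\ge0}(j^*d)(k)_+\wedge_{\Sigma_k}Q_k\longrightarrow\bigvee_{k\ge0}Q_k/\Sigma_k.
\]
Only the basepoint maps to the basepoint.

Let $z\in Q_k/\Sigma_k$ be an $H$-fixed point other than the basepoint, and choose a representative $\tilde z\in Q_k$. By Recollection~\ref{rec}(d), $\Sigma_k$ acts freely on the orbit of $\tilde z$. Hence there is a unique homomorphism $\rho\colon H\to\Sigma_k$ whose graph fixes $\tilde z$, and $m\mapsto[m,\tilde z]$ is a bijection from $(j^*d)(k)$ to the preimage of $z$. The $H$-fixed preimages correspond to the elements $m$ fixed by the graph of $\rho$. Viewing $\rho$ as a functor $H\to\bSigma$, these form the set
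\[
\Hom([\rho],j^*d)\cong\Hom(d_z,d),\qquad d_z\coloneqq j_![\rho].
\]
The object $d_z$ lies in $\cD(A)$. Indeed, its values are finite coproducts of quotients of representables, and in the equivariant case no quotients occur because $j$ is faithful.

So after taking fixed points, our cocone is the evident map
\[
\bigvee_z\Hom_{\cD(A)}(d_z,-)_+\longrightarrow\bigvee_zS^0.
\]
The homotopy colimit of $\Hom(d_z,-)$ is the nerve of $\cD(A)_{d_z/}$, which is contractible. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
The category $\cD(A)$ has finite coproducts, so it is sifted. By Lemma~\ref{lem:sifted}, every $\phi_\otimes$ preserves the colimit of Lemma~\ref{lem:resolution}. Proposition~\ref{prop:limit} therefore gives an equivalence $\Map(P,R)\simeq\lim_\cT Z$.

We claim that $Z$ inverts each morphism $r_d$ from Construction~\ref{con:reflection}. As $R$ is a normed algebra, $f^*R(A)\to R(C)$ is an equivalence. So $Z(r_d)$ identifies with the map
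\begin{equation}\label{eq:adjunction}
\Map_{\cC(A)}\big(x(d),R(A)\big)\longrightarrow\Map_{\cC(C)}\big(x[\tau],f^*R(A)\big)
\end{equation}
induced by $x(\epsilon)\colon x[\tau]\to f^*x(d)$. Since $x$ preserves colimits on the pointset level, $x(\epsilon)$ exhibits $x(d)$ as the strict left Kan extension $f_!x[\tau]$. The value of $x[\tau]$ at $c=(a,T,m)$ is $X(a)^{\wedge T}$, where $X(a)$ is the value of $X|_A$. The kernel of $\Aut(c)\to\Aut(a)$ is the stabilizer of $m$ in $\Aut(T)$, acting by permuting the factors. This action is free away from the basepoint by Recollection~\ref{rec}(d). Hence \eqref{eq:adjunction} is an equivalence by Recollection~\ref{rec}(e), proving the claim.

By the claim and the first part of Lemma~\ref{lem:reflection}, $Z$ is right Kan extended from $\cT_0$. Using the second part of that lemma, we obtain equivalences
\[
\Map(P,R)\simeq\lim_\cT Z\xrightarrow{\;\sim\;}\lim_{\cT_0}Z\xrightarrow{\;\sim\;}Z(G,[*])=\Map_{\cC(G)}(X,\UU R).
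\]
By Proposition~\ref{prop:limit}(2), the composite is restriction along $\eta_{[*]}$, which is the inclusion $X\to\Sym X$.
\end{proof}

\section{Ultra-commutative ring spectra as normed algebras}\label{sec:comparison}

\subsection{Monadicity}
We can now compare the two kinds of algebras.

\begin{theorem}\label{thm:comparison}
In both the equivariant and the global case, $\Phi\colon\UCom\to\NAlg(\cC)$ is an equivalence over $\cC(G)$.
\end{theorem}
\begin{proof}
We use the following consequence of the Barr--Beck--Lurie theorem \cite[Corollary~4.7.3.16]{HA}. Suppose two categories have geometric realizations, and have conservative right adjoint functors to a common base that preserve them. Then a functor between them over the base is an equivalence provided that it sends free objects to free objects, with the same unit maps.

By Lemma~\ref{lem:sifted}, both forgetful functors to $\cC(G)$ are conservative and preserve geometric realizations. Every object of $\cC(G)$ is represented by some $X$ that is cofibrant in the model structure of Recollection~\ref{rec}(c), hence positively flat. For such $X$, the inclusion $X\to\Sym X$ exhibits $\Sym X$ as free on $X$ in $\UCom$, because $\Sym$ is left Quillen. By Theorem~\ref{thm:free}, the same map exhibits $\Phi(\Sym X)$ as free on $X$ in $\NAlg(\cC)$. So both forgetful functors have left adjoints, and $\Phi$ preserves free objects and their units.
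\end{proof}

Together with the naturality in Construction~\ref{con:phi}, this proves Theorem~\ref{thm:B}. It also proves Theorem~\ref{thm:A}, except for naturality in non-injective homomorphisms.

\subsection{Naturality}
From now on, $\Phi$ and $\Phi_\gl$ denote the equivariant and the global comparison functor. Global weak equivalences are equivariant weak equivalences, so the identity of $\cM$ induces a transformation $\ul\Sp_\gl^\otimes\to\ul\Sp^\otimes$ of functors on $\Span(\OO_{/G})$. Restricting a section to $\Span(\OO_{/G})$ and composing with this transformation defines the functor $\fgt$ in the square
\begin{equation}\label{eq:square}
\begin{tikzcd}
\UCom_{\Ggl}\arrow[r,"\Phi_\gl","\sim"']\arrow[d,"\lambda"']&\CAlg_{\Ggl}(\ul\Sp_\gl^\otimes)\arrow[d,"\fgt"]\\
\UCom_G\arrow[r,"\Phi","\sim"']&\CAlg_G(\ul\Sp^\otimes).
\end{tikzcd}
\end{equation}
Here $\lambda$ is induced by the identity on strict algebras. The square commutes, naturally in $G\in\OO^\op$, because both composites are induced by the same pointset construction.

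We recall how $\UCom_G$ depends on $G$. Restriction along any homomorphism preserves projective cofibrations \cite[Lemma~9.3]{CLL}, hence positive ones. It commutes with $\Sym$ and with colimits, so it preserves cofibrant algebras for the positive projective model structures. Moreover, the identity is left Quillen from this model structure on algebras to the global positive flat one \cite[Lemma~6.27]{LS}. Equivariant weak equivalences between cofibrant algebras are therefore global weak equivalences, and all restrictions preserve them. Localizing the $1$-categories of cofibrant algebras thus makes $G\mapsto\UCom_G$ a functor on $\GG^\op$. It also gives a natural transformation
\[
\iota\colon\UCom_G\longrightarrow\UCom_{\Ggl}.
\]
For each $G$, this is left adjoint to $\lambda$. The unit is the evident equivalence $\mathrm{id}\simeq\lambda\iota$, so $\iota$ is fully faithful.

The first part of the next theorem constructs the functoriality of $\CAlg_G(\ul\Sp^\otimes)$ used in \cite[\S7]{LLP}. The second part completes the proof of Theorem~\ref{thm:A}.

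\begin{theorem}\label{thm:natural}\leavevmode
\begin{enumerate}
\item The functor $\fgt$ has a fully faithful left adjoint $\cL$, and the essential images of these left adjoints are closed under restriction along all maps in $\GG$. Hence $G\mapsto\CAlg_G(\ul\Sp^\otimes)$ extends uniquely from $\OO^\op$ to $\GG^\op$ in such a way that $\cL$ is a natural transformation.
\item For this extension, the equivalences $\Phi$ are natural in $G\in\GG^\op$.
\end{enumerate}
\end{theorem}
\begin{proof}
The horizontal functors in \eqref{eq:square} are equivalences by Theorem~\ref{thm:comparison}. So $\cL\coloneqq\Phi_\gl\,\iota\,\Phi^{-1}$ is a fully faithful left adjoint of $\fgt$, and it is natural in $G\in\OO^\op$. The composite $\Phi_\gl\,\iota$ is natural in $G\in\GG^\op$ and has the same essential images as $\cL$. These images therefore form a subfunctor of $G\mapsto\CAlg_{\Ggl}(\ul\Sp_\gl^\otimes)$, which proves (1). Furthermore, $\Phi_\gl\,\iota$ is a natural equivalence onto this subfunctor, and it corresponds to $\Phi$ under $\cL$. This proves (2).
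\end{proof}

\begin{remark}
The free functors are compatible with this functoriality as well. The functor $\Sym$ on positive projectively cofibrant spectra commutes strictly with all restrictions and with the inclusions into the global models. Since $\Phi$ and $\Phi_\gl$ commute with the forgetful functors, they identify the resulting natural transformations with the free normed algebra functors.
\end{remark}

\end{document}
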